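\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmax}{\mathbb{R}_{\max}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\hC}{\widehat{\mathscr{C}}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcT}{\mathcal{T}}
\DeclareMathOperator{\fin}{\mathsf{fin}}

\title{Minimal external representations of closed tropical cones}
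\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allamigeon and Katz proved that a tropical cone generated by finitely many vectors with finite entries has an essentially unique non-redundant representation by half-spaces whose apices lie in the cone. We remove the assumptions on the number of generators, on their entries, and on the apices. To any closed tropical cone we attach a canonical set of ``corners''. A family of saturated half-spaces, finite or not, represents the cone exactly when its closure cuts every corner. For polyhedral cones, with infinite entries allowed, this yields essential uniqueness, and a product decomposition of all the finite non-redundant representations by arbitrary half-spaces. We also obtain an exact combinatorial test for non-redundant apices, and we reduce the search for a smallest equivalent system of tropical inequalities to mean payoff games.
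\end{abstract}

\maketitle

\section{Introduction}

Let $\Rmax := \R\cup\{-\infty\}$ be the max-plus semiring, with its order topology. For $x,y\in\Rmax^n$ and $\lambda\in\Rmax$, we write $x\oplus y$ for the entrywise maximum and $\lambda+x$ for $(\lambda+x_1,\dots,\lambda+x_n)$. A \emph{tropical cone} is a non-empty subset $\CC$ of $\Rmax^n$ stable under these two operations. It is \emph{polyhedral} if it is finitely generated, and \emph{real polyhedral} if it is generated by finitely many vectors of $\R^n$. We say that $\CC$ has \emph{full support} if it meets $\R^n$. This is only a normalization, since coordinates which are identically $-\infty$ on $\CC$ can be deleted.

Let $\W$ be the set of vectors of $(\R\cup\{+\infty\})^n$ with at least one finite entry, and let $\fin(c)\subset[n]:=\{1,\dots,n\}$ index the finite entries of $c\in\W$. A \emph{tropical half-space} is a set
\[
\HH(c,I):=\Bigl\{x\in\Rmax^n \mid \max_{i\in I}(x_i-c_i)\geq \max_{j\notin I}(x_j-c_j)\Bigr\},
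\qquad c\in\W,\quad \emptyset\neq I\subsetneq\fin(c).
\]
Its \emph{apex} is $c$, considered up to the addition of a real scalar. An \emph{external representation} of $\CC$ is a set of half-spaces with intersection $\CC$. It is \emph{non-redundant} if no proper subset has the same intersection.

Internal representations are well understood for all closed tropical cones: such a cone is generated by its extreme vectors~\cite{GK07}. Much less is known on the external side. Tropical half-spaces were studied by Joswig~\cite{Jos05}, in the framework of Develin and Sturmfels~\cite{DS04}. Gaubert and Katz~\cite{GK11} showed that a polyhedral cone may lie in infinitely many inclusion-minimal half-spaces, and the extreme vectors of the polar also give redundant systems~\cite{AGK11}. Allamigeon and Katz~\cite[Theorem~1]{AK13} then proved the following. If $\CC$ is real polyhedral, there are finitely many disjoint sets of half-spaces, each with a common apex, such that the finite non-redundant representations of $\CC$ \emph{with apices in $\CC$} are obtained by picking one half-space from each set. They later used this in their work on the facets of lifts~\cite{AK17}. With infinite entries, uniqueness is known for the special class of monomial tropical polyhedra, by the work of Joswig and Loho~\cite{JL20} and of Loho and Smith~\cite[Section~2]{LS23}.

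The theorem of~\cite{AK13} thus has three restrictions. The cone must be finitely generated. The generators must have finite entries, which excludes unbounded polyhedra. The apices must lie in the cone, which excludes an inequality as simple as $x_1\geq x_2$ when $n\geq3$. Our aim is to lift all three.

Let $\CC$ be a closed tropical cone with full support, and let $\hC$ be the closure of $\CC\cap\R^n$ in $\W$. We call a half-space \emph{saturated} if it contains $\CC$ and its apex is in $\hC$. The \emph{foot} of an arbitrary half-space $\HH(c,I)\supset\CC$ is the point
\[
\pi(c):=\sup\{x\in\CC\mid x\leq c\}
\]
of $\hC$, again up to a scalar. The \emph{closure} $\overline\Gamma$ of a set $\Gamma$ of half-spaces consists of the half-spaces $\HH(a,I)$ for which there are $\HH(c^k,I_k)\in\Gamma$ with $c^k\to a$ and $I_k\cap\fin(a)=I$.

\begin{theorem}\label{th:main}
Let $\CC\subset\Rmax^n$ be a closed tropical cone with full support. There are a set $\mcA\subset\hC/\R$ and, for each $a\in\mcA$, a non-empty collection $\mcC_a$ of non-empty sets of saturated half-spaces with apex $a$, with the following properties.
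\begin{enumerate}[label={\normalfont(\roman*)}]
\item A set of saturated half-spaces, finite or infinite, is an external representation of $\CC$ if and only if its closure meets every set of $\mcC_a$, for every $a\in\mcA$.
\item The cone $\CC$ is polyhedral if and only if $\mcA$ is finite. In that case the sets of each $\mcC_a$ are pairwise disjoint, and the finite non-redundant external representations with apices in $\hC$ are exactly those obtained by picking one half-space from every set of every $\mcC_a$.
\item If $\CC$ is polyhedral, there is for each $a\in\mcA$ a family $\mcL_a$ of sets of half-spaces with foot $a$, such that the finite non-redundant external representations of $\CC$ by arbitrary half-spaces are exactly the unions $\bigcup_{a\in\mcA}\Gamma_a$ with $\Gamma_a\in\mcL_a$. Every $\Gamma_a\in\mcL_a$ satisfies
\[
|\mcC_a|\leq|\Gamma_a|\leq(n-1)\,|\mcC_a| .
\]
\end{enumerate}
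\end{theorem}

If $\CC$ is real polyhedral, then $\hC=\CC\cap\R^n$, and (ii) becomes~\cite[Theorem~1]{AK13}. Part (i) is an external counterpart of the Krein--Milman theorem together with Milman's converse. It implies that the closure of the set of apices is the same in all the minimal closed saturated representations (Corollary~\ref{cor:closed}). The decomposition in (iii) goes beyond~\cite{AK13} even for real polyhedral cones. It says that the apices of any finite non-redundant representation project exactly onto $\mcA$, and that the choices made at distinct points of $\mcA$ are independent. Both bounds in (iii) are attained (Example~\ref{ex:ball}). The number of half-spaces per apex, an invariant by (ii), is no longer one for non-polyhedral cones (Example~\ref{ex:curve}).

The objects in Theorem~\ref{th:main} are explicit. For polyhedral cones, Corollary~\ref{cor:generators} reads them off the generators. In terms of generators, \cite[Section~5]{AK13} gave one necessary and one sufficient condition for membership in $\mcA$, which agree for cones with generic extremities.

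The polyhedral statements are modelled on the theory of implicational bases of finite closure systems, surveyed in~\cite{Wil17}. The condition in Theorem~\ref{th:local} is a local form of quasi-closedness, and our maximal corners play the part of the critical sets of Guigues and Duquenne~\cite{GD86}. Bichoupan~\cite{Bic23} proved Boolean analogues of the cutting criterion for finite families and of the independence in (iii). A factor $n-1$ appears for Horn formulas in~\cite{HK93}, and minimal bases of shift-invariant implications are studied in~\cite{TV18}. None of these results is used in the proofs. Nor do we use the anti-exchange property on which~\cite{AK13} rests. The new ingredient is a compactness argument (Lemma~\ref{lem:witness} and Proposition~\ref{prop:localization}) which needs no finiteness assumption.

Section~\ref{sec:prelim} fixes notation and extends the saturation of~\cite{AK13} to closed cones. Section~\ref{sec:criterion} introduces corners and proves the cutting criterion. Section~\ref{sec:nonredundant} treats polyhedral cones, completes the proof of Theorem~\ref{th:main}, and explains how it applies to affine sets. Section~\ref{sec:computing} deals with generators and with complexity.

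\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $\CC\subset\Rmax^n$ is a closed tropical cone with full support.

\subsection{Basic notions}

For $x\in\Rmax^n$ and $c\in\W$, the differences $x_i-c_i$ are well defined in $\Rmax$ and continuous in $(x,c)$. We set
\[
\delta(x,c):=\max_{i\in[n]}(x_i-c_i),\qquad
T(x,c):=\{i\in[n]\mid x_i-c_i=\delta(x,c)>-\infty\}.
\]
The set $T(x,c)$ is contained in $\fin(c)$, is non-empty when $x\in\R^n$, and does not change when a real scalar is added to $x$ or $c$. We have
\begin{equation}\label{eq:member}
x\notin\HH(c,I)\iff T(x,c)\neq\emptyset\ \text{ and }\ T(x,c)\cap I=\emptyset .
\end{equation}
The quotient $\W/\R$ is identified with the compact metrizable space $\{c\in\W\mid\min_ic_i=0\}$. We use the same letter for a vector and for its class.

A half-space $\HH=\HH(c,I)$ is a closed tropical cone, and it determines $I$ and the class of $c$. Indeed, the tropical unit vector $e^j$ lies outside $\HH$ exactly when $j\in\fin(c)\setminus I$. For such a $j$, and $i\notin\fin(c)\setminus I$, we have $e^j\oplus(\lambda+e^i)\in\HH$ exactly when $\lambda\geq c_i-c_j$.

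A tropical linear inequality $\max_i(\alpha_i+x_i)\geq\max_i(\beta_i+x_i)$ which has a solution in $\R^n$ and is not a tautology defines a half-space: take $c_i=-\max(\alpha_i,\beta_i)$ and $I=\{i\in\fin(c)\mid\alpha_i\geq\beta_i\}$. By the tropical Minkowski--Weyl theorem~\cite[Theorem~1]{GK11}, a tropical cone is polyhedral if and only if it is the solution set of finitely many tropical linear inequalities. So $\CC$ is polyhedral if and only if it has a finite external representation.

If $v\in\CC\cap\R^n$, any $x\in\Rmax^n$ is the limit of the real vectors $x\oplus(-t+v)$ as $t\to+\infty$. Hence $\CC\cap\R^n$ is dense in $\CC$, and for every tropical cone $\DD\supset\CC$,
\begin{equation}\label{eq:real}
\DD\cap\R^n\subset\CC\implies\DD=\CC .
\end{equation}

Passing to the limit in the defining inequalities shows that $\Gamma$ and $\overline\Gamma$ have the same intersection. We call $\Gamma$ \emph{closed} if $\overline\Gamma=\Gamma$. Finite sets are closed, and so is the set $\Sigma$ of all the saturated half-spaces.

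\subsection{Projection and saturation}

The projector $\pi$ and its separation property go back to Cohen, Gaubert and Quadrat~\cite{CGQ04}. We prove the version that we need.

\begin{lemma}\label{lem:projection}
Let $w\in\W$ and $a:=\pi(w)$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item The vector $a$ is the limit of a non-decreasing sequence in $\CC\cap\R^n$. In particular $a\in\hC$. Moreover, $a=w$ if and only if $w\in\hC$.
\item For every $x\in\CC\cap\R^n$, the set $T(x,a)$ meets $E:=\{i\in\fin(w)\mid a_i=w_i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\{x\in\CC\mid x\leq w\}$ contains a real vector and is stable under $\oplus$, which gives the sequence. If $w$ is the limit of $x^k\in\CC\cap\R^n$, then $\delta(x^k,w)\to0$. The vectors $-\delta(x^k,w)+x^k$ of $\CC$ are then below $w$ and tend to $w$, so $a=w$.

(ii) Suppose not, and normalize $x$ by $\delta(x,a)=0$. Then $x_i=a_i<w_i$ for $i\in T(x,a)$, and $x_i<a_i\leq w_i$ for the other indices. Thus $\epsilon+x\leq w$ for some $\epsilon>0$. This gives $\epsilon+x\leq a$, contradicting $\delta(x,a)=0$.
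\end{proof}

Let $\HH=\HH(c,I)$ contain $\CC$, and let $a=\pi(c)$ be its foot. Following~\cite[Section~3]{AK13}, we define the \emph{hyperarc} $(M,N)$ of $\HH$ by
\[
M:=\{i\in I\mid a_i=c_i\},\qquad N:=\{j\in\fin(c)\setminus I\mid a_j=c_j\}.
\]
If $\HH$ is saturated, then $a=c$, $M=I$ and $N=\fin(a)\setminus I$. For real polyhedral cones, the next statement is in~\cite[Section~2.3]{AK13}.

\begin{proposition}\label{prop:saturation}
With this notation, $\HH^*:=\HH(a,M)$ is a saturated half-space contained in $\HH$.
\end{proposition}

\begin{proof}
Let $w$ be equal to $c$ on $I$ and to $+\infty$ elsewhere. As $\CC\subset\HH$, an element of $\CC$ is below $w$ if and only if it is below $c$. So $\pi(w)=a$, and by Lemma~\ref{lem:projection}, $T(x,a)$ meets $M$ for all $x\in\CC\cap\R^n$. Hence $\emptyset\neq M\subset I\subsetneq\fin(c)\subset\fin(a)$, and $\HH^*$ is a half-space. It contains $\CC\cap\R^n$, and therefore $\CC$. Finally, every $x\in\HH^*$ satisfies
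\[
\max_{i\in I}(x_i-c_i)\geq\max_{i\in M}(x_i-a_i)=\delta(x,a)\geq\delta(x,c). \qedhere
\]
\end{proof}

\section{A criterion to determine whether half-spaces represent a closed cone}\label{sec:criterion}

\subsection{Corners}

Let $a\in\hC$. A non-empty set $J\subset\fin(a)$ is \emph{outward at $a$} if
\begin{equation}\label{eq:outward}
\max_{j\in J}(x_j-a_j)\leq\max_{i\notin J}(x_i-a_i)\qquad\text{for all }x\in\CC .
\end{equation}
Equivalently, $J$ contains no non-empty set $T(x,a)$ with $x\in\CC$. By density, it is enough to test the real vectors $x$. Another equivalent condition is that $\HH(a,\fin(a)\setminus J)$ be a saturated half-space. By continuity in~\eqref{eq:outward}, if $J$ is outward at $a^k$ for all $k$, and $a^k\to a$ with $J\subset\fin(a)$, then $J$ is outward at $a$.

For $y\in\R^n$, let
\[
\Omega(y):=\{c\in\hC\mid \delta(y,c)=0\text{ and }T(y,c)\text{ is outward at }c\}.
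\]
These are the normalized apices of the saturated half-spaces which omit $y$. Note that $c\geq y$ and $T(y,c)=\{i\mid c_i=y_i\}$ for all $c\in\Omega(y)$.

\begin{definition}\label{def:corner}
A pair $(a,J)$ is a \emph{corner} of $\CC$, with \emph{apex} $a$, if there is $y\in\R^n$ such that $a\in\Omega(y)$, $J=T(y,a)$, and every $c\in\Omega(y)$ satisfies:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} if $T(y,c)\subset J$, then $T(y,c)=J$;
\item\label{W2} if $c\geq a$, then $c=a$.
\end{enumerate}
Such a vector $y$ is a \emph{witness} of the corner.
\end{definition}

Adding the same scalar to $a$ and $y$ preserves these conditions, so the apex of a corner is regarded as a point of $\hC/\R$.

\begin{lemma}\label{lem:witness}
Every $y\in\R^n\setminus\CC$ is a witness of some corner.
\end{lemma}

\begin{proof}
The vector $b:=\pi(y)$ is real, and it belongs to $\CC$ because $\CC$ is closed. So $b\leq y$ and $b\neq y$. Thus $T(y,b)$ is disjoint from $\{i\mid b_i=y_i\}$, and it is outward at $b$ by Lemma~\ref{lem:projection}(ii). Hence $\Omega(y)$ contains $\delta(y,b)+b$.

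Choose $c^0\in\Omega(y)$ such that $J:=T(y,c^0)$ is minimal for inclusion. If $c\in\Omega(y)$ and $c\geq c^0$, then $T(y,c)\subset J$, and so $T(y,c)=J$. It follows that
\[
\{c\in\Omega(y)\mid c\geq c^0\}=\{c\in\hC\mid c\geq c^0,\ c_j=y_j\text{ for }j\in J,\ J\text{ is outward at }c\}.
\]
The right-hand side is a non-empty closed subset of the compact space $\prod_i[c^0_i,+\infty]$. Let $a$ maximize $\sum_i\arctan c_i$ on it. Then $T(y,a)=J$, Condition~\ref{W1} holds by the choice of $J$, and Condition~\ref{W2} holds by the choice of $a$.
\end{proof}

\subsection{Localization at a corner}

Let $(a,J)$ be a corner with witness $y$. By Lemma~\ref{lem:projection}, there are $x^k\in\CC\cap\R^n$ with $x^k\leq a$ and $x^k\to a$. We call
\[
z^k:=x^k\oplus(\tfrac1k+y)
\]
a \emph{test sequence} of the corner. We have $y_j=a_j$ for $j\in J$, and $y_i<a_i$ for $i\notin J$. So, after discarding finitely many indices $k$,
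\begin{equation}\label{eq:test}
z^k_j=a_j+\tfrac1k\quad(j\in J),\qquad z^k_i=x^k_i\leq a_i\quad(i\notin J).
\end{equation}
In particular $z^k\to a$ and $T(z^k,a)=J$. Since $J$ is outward at $a$, no $z^k$ belongs to $\CC$.

\begin{lemma}\label{lem:omit}
If $\HH(c,I)$ contains $\CC$ and omits $z^k$, then
\[
\emptyset\neq T(z^k,c)=T(y,c)\subset J\setminus I\qquad\text{and}\qquad\delta(x^k,c)<\tfrac1k+\delta(y,c).
\]
\end{lemma}

\begin{proof}
As $x^k\in\HH(c,I)$ and $x^k\leq z^k$,
\[
\delta(x^k,c)=\max_{i\in I}(x^k_i-c_i)\leq\max_{i\in I}(z^k_i-c_i)<\delta(z^k,c).
\]
So only the second term of $z^k=x^k\oplus(\frac1k+y)$ contributes to the maximum $\delta(z^k,c)$. This gives $\delta(z^k,c)=\frac1k+\delta(y,c)$ and $T(z^k,c)=T(y,c)$. It also gives $z^k_j>x^k_j$ for $j\in T(z^k,c)$, whence $T(z^k,c)\subset J$ by~\eqref{eq:test}. The rest is~\eqref{eq:member}.
\end{proof}

\begin{proposition}\label{prop:localization}
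For $k$ in an infinite set of indices, let $\HH(c^k,I_k)$ be a saturated half-space which omits $z^k$, normalized by $\delta(y,c^k)=0$. Then $I_k\cap J=\emptyset$ for all these $k$, and $c^k\to a$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:omit}, the set $T(y,c^k)$ misses $I_k$, so it is outward at $c^k$. Thus $c^k\in\Omega(y)$. The same lemma gives $T(y,c^k)\subset J$, and equality holds by~\ref{W1}. Therefore $I_k\cap J=\emptyset$, the set $J$ is outward at $c^k$, and $c^k_j=y_j$ for $j\in J$. The last inequality of the lemma gives $c^k\geq-\frac1k+x^k$.

The vectors $c^k$ lie in the compact space $\prod_i[y_i,+\infty]$. Let $c$ be a cluster point. Then $c$ agrees with $y$ on $J$, it belongs to $\hC$, the set $J$ is outward at $c$, and $c\geq a$. Since $a_i>y_i$ for $i\notin J$, we get $\delta(y,c)=0$ and $T(y,c)=J$. So $c\in\Omega(y)$, and $c=a$ by~\ref{W2}.
\end{proof}

\subsection{The cutting criterion}

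\begin{definition}
A half-space containing $\CC$ \emph{cuts} the corner $(a,J)$ if its foot is $a$ and its hyperarc $(M,N)$ satisfies $M\cap J=\emptyset$ and $N\cap J\neq\emptyset$.
\end{definition}

The saturated half-spaces which cut $(a,J)$ form the finite set
\[
K(a,J):=\{\HH(a,I)\in\Sigma\mid I\cap J=\emptyset\}.
\]
It is non-empty, as it contains $\HH(a,\fin(a)\setminus J)$.

\begin{theorem}\label{th:criterion}
Let $\Gamma$ be a set of half-spaces containing $\CC$, and let $\Gamma^*:=\{\HH^*\mid\HH\in\Gamma\}$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If every corner is cut by a member of $\Gamma$, then $\Gamma$ is an external representation of $\CC$.
\item If $\Gamma$ is an external representation of $\CC$, then $\overline{\Gamma^*}$ meets $K(a,J)$ for every corner $(a,J)$.
\item If $\Gamma$ is a finite external representation of $\CC$, then every corner is cut by a member of $\Gamma$.
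\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\DD$ be the intersection of $\Gamma$, and suppose that $\DD\neq\CC$. By~\eqref{eq:real}, there is a real vector $y\in\DD\setminus\CC$. It is a witness of a corner $(a,J)$ by Lemma~\ref{lem:witness}. A test sequence $z^k$ built from $y$ lies in $\DD$, because $\DD$ is a tropical cone.

Let $\HH(c,I)\in\Gamma$ cut this corner, with $\pi(c)=a$ and hyperarc $(M,N)$. We use~\eqref{eq:test} with $k$ large. If $i\notin J$, then $z^k_i\leq a_i\leq c_i$. If $i\in J\setminus N$, then $i\notin M\cup N$, so $a_i<c_i$ and $z^k_i\leq c_i$. If $j\in J\cap N$, then $z^k_j=c_j+\frac1k$. Thus $T(z^k,c)=J\cap N$, which is non-empty and misses $I$. This contradicts $z^k\in\DD$.

(ii) Let $z^k$ be a test sequence of $(a,J)$. Each $z^k$ is omitted by some $\HH_k\in\Gamma$, hence also by $\HH_k^*=\HH(c^k,I_k)$. By Proposition~\ref{prop:localization}, we have $I_k\cap J=\emptyset$, and $c^k\to a$ after normalization. Along a subsequence, $I_k\cap\fin(a)$ is a constant set $I$. In the limit, $\max_{i\in I}(x_i-a_i)=\delta(x,a)$ for all $x\in\CC$. Taking $x$ real shows that $I\neq\emptyset$, and $I\neq\fin(a)$ because $I$ misses $J$. So $\HH(a,I)$ belongs to $\overline{\Gamma^*}\cap K(a,J)$.

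(iii) In the proof of (ii), we can now take for $\HH_k$ a fixed half-space $\HH(c,I)$, along a subsequence. Let $(M,N)$ be its hyperarc. By Proposition~\ref{prop:localization}, its foot is $a$ and $M\cap J=\emptyset$. Normalize $c$ by $\pi(c)=a$. The maximum of $a_i-c_i$ over $\fin(c)$ is $0$, and it is attained exactly on $M\cup N$. Since $z^k\to a$, we have $T(z^k,c)\subset M\cup N$ for large $k$. By Lemma~\ref{lem:omit}, $T(z^k,c)$ is a non-empty subset of $J$. Hence $N\cap J\neq\emptyset$.
\end{proof}

We can now define the objects of Theorem~\ref{th:main}. Let $\mcA$ be the set of apices of corners, and let $\mcJ_a$ be the family of the sets $J$ such that $(a,J)$ is a corner. A corner $(a,J)$ is \emph{maximal} if $J$ is inclusion-maximal in $\mcJ_a$. We set
\[
\mcC_a:=\{K(a,J)\mid (a,J)\text{ is a maximal corner}\}.
\]
For $J,J'\in\mcJ_a$, we have $K(a,J')\subset K(a,J)$ if and only if $J\subset J'$. So $|\mcC_a|$ is the number of maximal corners with apex $a$, and every $K(a,J)$ contains a set of $\mcC_a$.

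\begin{corollary}\label{cor:closed}
A set $\Gamma\subset\Sigma$ is an external representation of $\CC$ if and only if $\overline\Gamma$ meets every set of every $\mcC_a$.

Moreover, every closed external representation $\Gamma\subset\Sigma$ contains one which is minimal among the closed ones. The set $X$ of apices of any such minimal representation satisfies $\mcA\subset X\subset\overline{\mcA}$.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{th:criterion}(i) to $\overline\Gamma$, and Theorem~\ref{th:criterion}(ii) to $\Gamma=\Gamma^*$.

The intersection of a chain of closed representations in $\Sigma$ is closed. It meets each $K(a,J)$, because these sets are finite. So Zorn's lemma provides a minimal one. Its apices include $\mcA$ by the first claim. Its members with apex in $\overline{\mcA}$ form a closed set which still meets each $K(a,J)$, so by minimality there are no other members.
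\end{proof}

\section{Non-redundant external representations of polyhedral cones}\label{sec:nonredundant}

\subsection{A local description of corners}

For $a\in\hC$, let $\mcT(a)$ be the family of the non-empty sets $T(x,a)$ with $x\in\CC$. Thus a non-empty subset of $\fin(a)$ is outward at $a$ exactly when it contains no member of $\mcT(a)$.

\begin{theorem}\label{th:local}
Assume that $\CC$ is polyhedral, and let $J$ be outward at $a\in\hC$. Then $(a,J)$ is a corner if and only if
\begin{equation}\label{eq:quasi}
J\cup T\in\mcT(a)\qquad\text{for all }T\in\mcT(a).
\end{equation}
\end{theorem}

\begin{proof}
Let $(a,J)$ be a corner, with test sequence $z^k$. By Proposition~\ref{prop:saturation}, $\CC$ has a finite external representation $\Gamma\subset\Sigma$. By Proposition~\ref{prop:localization}, a member of $\Gamma$ whose apex is not $a$ omits only finitely many $z^k$. So some $z=z^k$ lies in all these members. Given $T\in\mcT(a)$, choose $x\in\CC$ with $T(x,a)=T$ and $\delta(x,a)=\delta(z,a)$. Then $T(x\oplus z,a)=J\cup T$. A member of $\Gamma$ whose apex is not $a$ contains $x$ and $z$, and hence $x\oplus z$. A member $\HH(a,I)$ contains $x\oplus z$ by~\eqref{eq:member}, since $I$ meets $T$. Therefore $x\oplus z\in\CC$, which proves~\eqref{eq:quasi}.

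Conversely, assume~\eqref{eq:quasi}. For each $T\in\mcT(a)$, choose $u^T\in\CC$ with $\delta(u^T,a)=0$ and $T(u^T,a)=J\cup T$. So $u^T_i=a_i$ on $J\cup T$, and $u^T_i<a_i$ elsewhere. As $\mcT(a)$ is finite, there is $y\in\R^n$ such that
\[
y_j=a_j\quad(j\in J),\qquad y_i<a_i\quad(i\notin J),\qquad u^T_i\leq y_i\quad(T\in\mcT(a),\ i\notin T).
\]
Then $a\in\Omega(y)$ and $T(y,a)=J$.

We claim that every $c\in\Omega(y)$ with $T(y,c)\subset J$ satisfies $c\leq a$. If not, since $\pi(c)=c$, there is $x\in\CC$ with $x\leq c$ and $\delta(x,a)>0$. Let $T:=T(x,a)$ and $u:=u^T$. Then
\[
u_i=a_i<x_i\leq c_i\quad(i\in T),\qquad u_i\leq y_i\leq c_i\quad(i\notin T).
\]
So $u\leq c$, and $u_i=c_i$ forces $i\in T(y,c)$. Conversely, $u_i=a_i=y_i=c_i$ for $i\in T(y,c)$, because $T(y,c)\subset J$. Hence $T(u,c)=T(y,c)$. This is impossible, as $u\in\CC$ and $T(y,c)$ is outward at $c$. The claim is proved.

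For $c$ as in the claim we get $y\leq c\leq a$, so $c$ agrees with $y$ on $J$. This is~\ref{W1}. If $c\in\Omega(y)$ and $c\geq a$, then $T(y,c)\subset J$, and the claim gives $c=a$. This is~\ref{W2}.
\end{proof}

\begin{corollary}\label{cor:union}
Assume that $\CC$ is polyhedral. If $J,J'\in\mcJ_a$ and $J\cup J'$ is outward at $a$, then $J\cup J'\in\mcJ_a$. Consequently, a half-space containing $\CC$ cuts at most one maximal corner.
\end{corollary}

\begin{proof}
For $T\in\mcT(a)$, two applications of~\eqref{eq:quasi} give $J\cup(J'\cup T)\in\mcT(a)$. This proves the first claim. Suppose that a half-space with foot $a$ and hyperarc $(M,N)$ cuts the maximal corners $(a,J)$ and $(a,J')$. Then $J\cup J'$ misses $M$, so it is outward at $a$ by Proposition~\ref{prop:saturation}. Maximality gives $J=J\cup J'=J'$.
\end{proof}

\subsection{Half-spaces with the same foot}

For $a\in\mcA$, consider the sets of half-spaces containing $\CC$ in which every corner with apex $a$ is cut by some member. Let $\mcL_a$ be the family of the inclusion-minimal such sets. By minimality, all their members have foot $a$.

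\begin{proposition}\label{prop:bounds}
If $\CC$ is polyhedral, every $\Gamma_a\in\mcL_a$ satisfies $|\mcC_a|\leq|\Gamma_a|\leq(n-1)|\mcC_a|$.
\end{proposition}

\begin{proof}
The lower bound follows from Corollary~\ref{cor:union}.

For the upper bound, fix a maximal corner $(a,J_0)$, and let $\mcJ:=\{J\in\mcJ_a\mid J\subset J_0\}$. Non-empty subsets of $J_0$ are outward at $a$, so $\mcJ$ is stable under union by Corollary~\ref{cor:union}. A half-space which cuts $(a,J\cup J')$, where $J,J'\in\mcJ$, cuts $(a,J)$ or $(a,J')$. So the members of $\mcJ$ left uncut by a given set of half-spaces, if there are any, have a greatest element.

Choose $\HH_1\in\Gamma_a$ cutting $(a,J_0)$, and let $J_1$ be the greatest member of $\mcJ$ left uncut by $\HH_1$. Choose $\HH_2\in\Gamma_a$ cutting $(a,J_1)$, let $J_2$ be the greatest member left uncut by $\{\HH_1,\HH_2\}$, and so on. The sets $J_0\supsetneq J_1\supsetneq\cdots$ are non-empty, so all of $\mcJ$ is cut after at most $|J_0|\leq n-1$ steps. Doing this for every maximal corner, we select at most $(n-1)|\mcC_a|$ members of $\Gamma_a$ which cut all the corners with apex $a$. By minimality, they exhaust $\Gamma_a$.
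\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and examples}

Part (i) is contained in Corollary~\ref{cor:closed}.

If $\CC$ has a finite external representation, every point of $\mcA$ is the foot of one of its members by Theorem~\ref{th:criterion}(iii), so $\mcA$ is finite. If $\mcA$ is finite, the union of the sets $K(a,J)$ is a finite external representation by Theorem~\ref{th:criterion}(i). In that case, the sets of the collections $\mcC_a$ are pairwise disjoint by Corollary~\ref{cor:union}. By (i), a finite subset of $\Sigma$ represents $\CC$ if and only if it meets all of them. It is minimal with this property if and only if it consists of one element of each. This proves (ii).

Finally, let $\Gamma$ be a finite set of half-spaces containing $\CC$, and let $\Gamma_a$ consist of its members with foot $a$. By Theorem~\ref{th:criterion}(i) and (iii), $\Gamma$ represents $\CC$ if and only if, for each $a\in\mcA$, every corner with apex $a$ is cut by a member of $\Gamma_a$. The sets $\Gamma_a$ are disjoint. So $\Gamma$ is a non-redundant representation if and only if $\Gamma_a\in\mcL_a$ for $a\in\mcA$ and $\Gamma_a=\emptyset$ for $a\notin\mcA$. Together with Proposition~\ref{prop:bounds}, this proves (iii). \qed

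\medskip

By (ii) and (iii), the least number of tropical linear inequalities defining a polyhedral cone $\CC$ with full support is
\[
\mu(\CC):=\sum_{a\in\mcA}|\mcC_a| ,
\]
the number of its maximal corners.

\begin{example}\label{ex:chain}
Let $\CC=\{x\in\Rmax^3\mid x_1\geq x_2\geq x_3\}$. It is represented by the saturated half-spaces $x_1\geq\max(x_2,x_3)$ and $x_2\geq x_3$, with apices $a=(0,0,0)$ and $b=(+\infty,0,0)$. We have $\mcT(a)=\{\{1\},\{1,2\},\{1,2,3\}\}$ and $\mcT(b)=\{\{2\},\{2,3\}\}$. Theorem~\ref{th:local} gives
\[
\mcJ_a=\{\{2\},\{2,3\}\},\qquad\mcJ_b=\{\{3\}\},
\]
and so $\mcA=\{a,b\}$. The foot of a half-space with real apex is real. Hence $\CC$ has no finite representation with real apices, and the points at infinity of $\hC$ are needed.

The inequalities $x_1\geq x_2$ and $x_1\geq x_3$ are not saturated, and both have foot $a$. The first cuts both corners at $a$. The second cuts only $(a,\{2,3\})$, and it forms a member of $\mcL_a$ together with $\max(x_1,x_3)\geq x_2$. So non-maximal corners matter in (iii).
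\end{example}

\begin{example}\label{ex:ball}
Let $n\geq2$, and let $\CC$ be defined by the $n(n-1)$ inequalities $x_i\geq x_j-1$ for $i\neq j$. They are non-redundant: the vector with $x_i=0$, $x_j=2$ and all other entries equal to $1$ violates only one of them. The $n$ half-spaces $x_i\geq\max_{j\neq i}(x_j-1)$ are saturated, and non-redundant for the same reason. So $\mu(\CC)=n$, and both bounds of Theorem~\ref{th:main}(iii) are attained.
\end{example}

\begin{example}\label{ex:curve}
Consider the closed tropical cone
\[
\CC=\{x\in\Rmax^4\mid 3x_2\leq2x_1+x_4,\ \ 3x_3\leq x_1+2x_4\},
\]
which contains $a(t):=(0,t,2t,3t)$ for all $t\in\R$. For real $x$, the set $T(x,a(t))$ indexes the points $(i,x_i)$ which lie on the upper supporting line of slope $t$ of these four points. Now $x\in\CC$ means that the two middle points lie on or below the segment joining the other two. This holds if and only if $T(x,a(t))$ always meets $\{1,4\}$, and also if and only if it never equals $\{2\}$ or $\{3\}$. By~\eqref{eq:real}, both
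\[
\Gamma_1:=\{\HH(a(t),\{1,4\})\mid t\in\R\},\qquad
\Gamma_2:=\{\HH(a(t),\{1,3,4\}),\ \HH(a(t),\{1,2,4\})\mid t\in\R\}
\]
are saturated external representations. They are closed, because the limits of $a(t)$ in $\W/\R$ as $t\to\pm\infty$ have a single finite entry and so are not apices.

Raise the entry $j\in\{2,3\}$ of $a(t_0)$ by $\epsilon>0$. The resulting vector is outside $\CC$, and it is omitted only by members $\HH(a(t),I)$ with $|t-t_0|<\epsilon$ and $j\notin I$. Letting $\epsilon\to0$ shows that $\Gamma_1$ and $\Gamma_2$ are both minimal among closed representations. They have the same apices, but $\Gamma_1$ has one half-space at each apex and $\Gamma_2$ has two. So the description by one choice from each of a family of disjoint sets cannot be extended to all closed cones.
\end{example}

\subsection{Cones without full support, and affine sets}\label{subsec:general}

Let $\CC$ be any closed tropical cone, and let $Z$ index the coordinates which are identically $-\infty$ on it. If $Z=[n]$, one inequality defines $\CC$. Otherwise $\CC=\CC'\times\{-\infty\}^Z$, and Theorem~\ref{th:main} applies to $\CC'$.

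\begin{proposition}\label{prop:support}
If $\CC$ is polyhedral and $\emptyset\neq Z\neq[n]$, the least number of tropical linear inequalities defining $\CC$ is $\mu(\CC')+1$.
\end{proposition}

\begin{proof}
For the upper bound, add $-\infty\geq\max_{j\in Z}x_j$ to a representation of $\CC'$. Conversely, take a finite system defining $\CC$, and a real vector $v\in\CC'$. One of the inequalities fails at $(v,-t,\dots,-t)$ for arbitrarily large $t$, while it holds at $(v,-\infty,\dots,-\infty)$. Its larger side must then equal $-\infty$ at the latter point, and so must its smaller side. Thus it only involves variables in $Z$. Setting these variables to $-\infty$ in the other inequalities gives a system defining $\CC'$.
\end{proof}

Now let $\PP\subset\Rmax^{n-1}$ be a non-empty closed tropically convex set, and let $\CC$ be the closure of the cone $\{\lambda+(p,0)\mid\lambda\in\Rmax,\ p\in\PP\}$. The section of $\CC$ by $x_n=0$ is $\PP\times\{0\}$. No other closed cone has this section, since an element $x$ of such a cone is the limit of the vectors $x\oplus(-t+(p,0))$, for any $p\in\PP$. So a system of tropical affine inequalities defines $\PP$ if and only if its homogenization defines $\CC$. In this way our results cover all non-empty closed tropically convex sets, including unbounded polyhedra.

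\section{Non-redundant apices, generators and complexity}\label{sec:computing}

\subsection{Recognizing non-redundant apices}

Let $\CC$ be generated by $v^1,\dots,v^p\in\Rmax^n$. For $a\in\hC$, write $T_r:=T(v^r,a)$. When the generators are real, $T_r=\{i\mid r\in S_i(a)\}$, where $(S_1(a),\dots,S_n(a))$ is the type of $a$ used in~\cite{DS04,AK13}.

\begin{corollary}\label{cor:generators}
Let $a\in\hC$ and $\emptyset\neq J\subset\fin(a)$. Then $(a,J)$ is a corner if and only if, for every $r$ with $T_r\neq\emptyset$:
\begin{enumerate}[label={\normalfont(G\arabic*)}]
\item\label{G1} $T_r\not\subset J$;
\item\label{G2} for each $j\in J$, there is $s\in[p]$ such that $j\in T_s\subset J\cup T_r$.
\end{enumerate}
In particular, $a\in\mcA$ if and only if such a set $J$ exists, and $|\mcC_a|$ is the number of maximal ones.
\end{corollary}

\begin{proof}
If $x=\bigoplus_r(\lambda_r+v^r)$ and $\delta(x,a)$ is finite, then $T(x,a)$ is the union of the sets $T_r$ for which $\lambda_r+\delta(v^r,a)$ is maximal. So $\mcT(a)$ consists of the non-empty unions of sets $T_r$. Hence~\ref{G1} says that $J$ is outward at $a$, and~\ref{G2} is equivalent to~\eqref{eq:quasi}.
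\end{proof}

\begin{remark}
Both conditions of~\cite[Section~5]{AK13} follow, for real generators. Let $(a,J)$ be a corner, let $j\in J$, and let $I$ be minimal with $\HH(a,I)\in K(a,J)$. For each $i\in I$, minimality gives $r$ with $T_r\cap I=\{i\}$. Then~\ref{G2} gives $s$ with $j\in T_s$ and $T_s\cap I=\{i\}$. This is the necessary condition (C4) of that paper. Conversely, let $\HH(a,I)$ be saturated, let $j\notin I$, and suppose that $\{i,j\}$ is one of the $T_s$ for every $i\in I$. This is its sufficient condition (C5), and it implies~\ref{G1} and~\ref{G2} for $J=\{j\}$.
\end{remark}

The search for $J$ cannot be replaced by a polynomial-time test unless $\mathsf{P}=\mathsf{NP}$. The corresponding facts for closure systems are in~\cite{BK10,KO08}, and we give a direct reduction.

\begin{proposition}
Given generators in $\mathbb{Z}^n$ and $a\in\mathbb{Z}^n$, deciding whether $a\in\mcA$ is $\mathsf{NP}$-complete, and computing $|\mcC_a|$ is $\#\mathsf{P}$-hard.
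\end{proposition}

\begin{proof}
We have $a\in\CC$ if and only if the sets $T_r$ cover $[n]$. So the decision problem is in $\mathsf{NP}$ by Corollary~\ref{cor:generators}.

Take a formula in conjunctive normal form, with at least one clause and no empty clause. Index the coordinates by its clauses, its variables and their negations. Take as generators the $0/1$ indicator vectors of the sets
\[
\{q\},\qquad\{q,\ell,\ell'\}\ \text{ with $\ell$ occurring in $q$},\qquad\{\ell,\neg\ell,\ell'\},
\]
where $q$ is a clause and $\ell,\ell'$ are literals, possibly equal. For $a=0$, these sets are the $T_r$. They cover all the coordinates, so $a\in\CC$.

Condition~\ref{G1} says that $J$ is a set of literals with no complementary pair. For such a non-empty $J$, Condition~\ref{G2} with $T_r=\{q\}$ forces $J$ to contain a literal of $q$. Conversely, suppose that $J$ contains a literal $\ell_q$ of each clause $q$. Each $T_r$ contains a clause $q$ or a pair $\{\ell,\neg\ell\}$, so~\ref{G2} holds with $T_s=\{q,\ell_q,j\}$ or $T_s=\{\ell,\neg\ell,j\}$. Thus the maximal corners with apex $a$ are in bijection with the satisfying assignments.
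\end{proof}

\subsection{Computing a smallest system of inequalities}

The situation is better when the cone is given by inequalities. We use the result of Akian, Gaubert and Guterman~\cite{AGG12} that the solvability of a finite system of tropical affine inequalities with integer coefficients reduces in polynomial time to solving a mean payoff game. The scheme below, saturating and then pruning, is the classical one for implications~\cite{Wil17}. It is applied in~\cite{AK13} to real polyhedral cones with known generators.

\begin{theorem}\label{th:algorithm}
Given a finite system of tropical linear inequalities with coefficients in $\mathbb{Z}\cup\{-\infty\}$, an equivalent system with the least possible number of inequalities can be computed in polynomial time with an oracle for mean payoff games.
\end{theorem}

\begin{proof}
We first show how to evaluate the projector $\pi_\DD$ of a cone $\DD$ with full support, given by half-spaces, at a vector $w\in\W$. Assume that the finite entries of $w$ and of the apices are integers of absolute value at most $B$. Select, in each half-space $\HH(c,I)$, an index $i\in I$ at which the maximum is to be attained. This expresses $\{x\in\DD\cap\R^n\mid x\leq w\}$ as a finite union of ordinary polyhedra, defined by constraints $x_j-x_i\leq c_j-c_i$ and $x_i\leq w_i$. On a non-empty polyhedron of this kind, a coordinate is unbounded above, or its maximum is the length of a shortest path in the constraint graph. So each entry of $\pi_\DD(w)$ is $+\infty$ or an attained integer of absolute value at most $2nB$. It is found by binary search, by asking whether some $x\in\DD$ satisfies $x\leq w$ and $x_j\geq t$.

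Let $\CC$ be the solution set of the input. We compute the set $Z$ of Section~\ref{subsec:general} by asking, for each $j$, whether some $x\in\CC$ has $x_j\geq0$. By Proposition~\ref{prop:support}, it suffices to treat the case $Z=\emptyset$. Delete the tautologies, and replace each remaining half-space $\HH$ by $\HH^*$, at the cost of one projection. The new coefficients have polynomial size.

Then scan the list once, deleting each half-space which contains the intersection $\DD$ of the others still present. The inclusion $\DD\subset\HH(a,I)$ is equivalent to $\pi_\DD(w)\leq a$, where $w$ equals $a$ on $I$ and $+\infty$ elsewhere. So each test costs one more projection. The output is a non-redundant representation by saturated half-spaces. By Theorem~\ref{th:main}, it has $\mu(\CC)$ members, which is the minimum.
\end{proof}

A recent preprint of Comin~\cite[Theorem~1]{Com26}, refining an algorithm which it credits to OpenAI, computes the values of integer mean payoff games in strongly polynomial time. With that result, the procedure of Theorem~\ref{th:algorithm} runs in polynomial time without an oracle. Nothing else in this paper depends on it.

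\begin{thebibliography}{AGG12}

\bibitem[AGG12]{AGG12}
M.~Akian, S.~Gaubert, and A.~Guterman.
\newblock Tropical polyhedra are equivalent to mean payoff games.
\newblock {\em Internat. J. Algebra Comput.}, 22(1):1250001, 2012.

\bibitem[AGK11]{AGK11}
X.~Allamigeon, S.~Gaubert, and R.~D. Katz.
\newblock Tropical polar cones, hypergraph transversals, and mean payoff games.
\newblock {\em Linear Algebra Appl.}, 435(7):1549--1574, 2011.

\bibitem[AK13]{AK13}
X.~Allamigeon and R.~D. Katz.
\newblock Minimal external representations of tropical polyhedra.
\newblock {\em J. Combin. Theory Ser. A}, 120(4):907--940, 2013.
\newblock arXiv:1205.6314.

\bibitem[AK17]{AK17}
X.~Allamigeon and R.~D. Katz.
\newblock Tropicalization of facets of polytopes.
\newblock {\em Linear Algebra Appl.}, 523:79--101, 2017.
\newblock arXiv:1408.6176.

\bibitem[Bic23]{Bic23}
T.~Bichoupan.
\newblock Independence of essential sets in finite implication bases.
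\newblock arXiv:2304.06837, 2023.

\bibitem[BK10]{BK10}
M.~A. Babin and S.~O. Kuznetsov.
\newblock Recognizing pseudo-intents is coNP-complete.
\newblock In {\em Concept Lattices and Their Applications (CLA 2010)}, 2010.

\bibitem[CGQ04]{CGQ04}
G.~Cohen, S.~Gaubert, and J.-P. Quadrat.
\newblock Duality and separation theorems in idempotent semimodules.
\newblock {\em Linear Algebra Appl.}, 379:395--422, 2004.

\bibitem[Com26]{Com26}
C.~Comin.
\newblock Explicit strongly polynomial bounds for mean-payoff and parity games.
\newblock arXiv:2612.09645, 2026.

\bibitem[DS04]{DS04}
M.~Develin and B.~Sturmfels.
\newblock Tropical convexity.
\newblock {\em Doc. Math.}, 9:1--27, 2004.

\bibitem[GD86]{GD86}
J.-L. Guigues and V.~Duquenne.
\newblock Familles minimales d'implications informatives r\'esultant d'un tableau de donn\'ees binaires.
\newblock {\em Math. Sci. Humaines}, 95:5--18, 1986.

\bibitem[GK07]{GK07}
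S.~Gaubert and R.~D. Katz.
\newblock The Minkowski theorem for max-plus convex sets.
\newblock {\em Linear Algebra Appl.}, 421(2--3):356--369, 2007.

\bibitem[GK11]{GK11}
S.~Gaubert and R.~D. Katz.
\newblock Minimal half-spaces and external representation of tropical polyhedra.
\newblock {\em J. Algebraic Combin.}, 33(3):325--348, 2011.

\bibitem[HK93]{HK93}
P.~L. Hammer and A.~Kogan.
\newblock Optimal compression of propositional Horn knowledge bases: complexity and approximation.
\newblock {\em Artificial Intelligence}, 64(1):131--145, 1993.

\bibitem[JL20]{JL20}
M.~Joswig and G.~Loho.
\newblock Monomial tropical cones for multicriteria optimization.
\newblock {\em SIAM J. Discrete Math.}, 34(2), 2020.
\newblock arXiv:1707.09305.

\bibitem[Jos05]{Jos05}
M.~Joswig.
\newblock Tropical halfspaces.
\newblock In {\em Combinatorial and Computational Geometry}, volume~52 of {\em MSRI Publ.}, pages 409--431. Cambridge Univ. Press, 2005.

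\bibitem[KO08]{KO08}
S.~O. Kuznetsov and S.~Obiedkov.
\newblock Some decision and counting problems of the Duquenne--Guigues basis of implications.
\newblock {\em Discrete Appl. Math.}, 156:1994--2003, 2008.

\bibitem[LS23]{LS23}
G.~Loho and B.~Smith.
\newblock Face posets of tropical polyhedra and monomial ideals.
\newblock {\em Electron. J. Combin.}, 30(4):P4.11, 2023.

\bibitem[TV18]{TV18}
J.~Triska and V.~Vychodil.
\newblock Minimal bases of temporal attribute implications.
\newblock {\em Ann. Math. Artif. Intell.}, 83, 2018.

\bibitem[Wil17]{Wil17}
M.~Wild.
\newblock The joy of implications, aka pure Horn formulas: mainly a survey.
\newblock {\em Theoret. Comput. Sci.}, 658:264--292, 2017.
\newblock arXiv:1411.6432.

\end{thebibliography}

\end{document}
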